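\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\Cb}{\mathcal{C}_{\mathrm{b}}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Nat}{\mathbf{N}}
\newcommand{\Int}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[An amenable Polish group with paradoxical dense subgroups]{An amenable Polish group\\ whose dense subgroups are all paradoxical}
\author{Claude}
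\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an extremely amenable closed subgroup of the unitary group $\Un(\ell^2)$ in which, for every $k$, all the $k$-tuples of a dense open set freely generate discrete subgroups. No mean on its bounded continuous functions is invariant under a dense subgroup. In particular, an amenable Polish group need not be amenable in the sense of Malliavin and Malliavin.
\end{abstract}

\maketitle

\tableofcontents

A topological group is \emph{amenable} if each of its continuous affine actions on a nonempty compact convex set has a fixed point. Since stabilisers are closed, it is enough to find a point fixed by a dense subgroup. Large groups are often shown to be amenable in this way: the dense subgroup is locally finite for $\Sym(\Nat)$, and it is an increasing union of compact groups for $\Un(\ell^2)$ with the strong topology.

Such an argument yields more than amenability, namely \emph{a mean on all bounded Borel functions which is invariant under left translation by some dense subgroup}. Malliavin and Malliavin \cite{MM} obtained the same conclusion, by much deeper methods, for the groups of continuous paths and loops in a compact Lie group. Pestov and Schneider \cite{PS23} therefore call a group with such a mean \emph{M--M amenable}. They observe that this property implies amenability and that the converse fails for general topological groups. For instance, a countable dense free subgroup of $\mathrm{SO}(3)$ is amenable but not M--M amenable. That defect, however, disappears in the completion. The question remains whether every amenable \emph{Polish} group is M--M amenable; to our knowledge it has been open so far.

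We answer it in the negative. The counterexample of Theorem~\ref{th:main} is a closed subgroup $H$ of $\Un(\ell^2)$ which is \emph{extremely amenable}, that is, it fixes a point in every nonempty compact space on which it acts continuously. Nevertheless, for each $k$, there is a dense open subset of $H^k$ all of whose tuples freely generate discrete subgroups. It follows that every dense subgroup of $H$ admits a paradoxical decomposition of $H$ with four Borel pieces, and preserves no mean even on the bounded \emph{continuous} functions.

Discrete free subgroups of amenable Polish groups have long been known: $\Un(\ell^2)$ and $\Sym(\Nat)$ contain some (see \cite{Harpe} and \cite[\S~5]{GH}). In these two groups, an arbitrarily small perturbation puts the generators in a compact subgroup. What we need is a discrete free subgroup that survives \emph{all} small perturbations. We find one inside a product of finite groups, by imposing on the coordinates both a growth condition and a common parity. The resulting group has an open subgroup of index four in which a locally finite group is dense. Yet it has two cosets such that any element of the first and any element of the second generate a discrete free group (Theorem~\ref{th:virt}). A theorem of Pestov and Schneider on groups of measurable maps \cite{PS17} then provides the extremely amenable example.

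The first section explains why a discrete free subgroup rules out invariant means. The argument applies to any closed subgroup of a Polish group, and so removes, for these groups, a local triviality assumption from a theorem of Rickert. The second section contains the construction. In an appendix, a simpler variant shows that the existence of a left-invariant mean on the bounded continuous functions is not preserved by extensions, contrary to a statement in the literature.

\section{Means and closed subgroups}

Let $\Cb(G)$ be the space of bounded continuous real functions on a topological group $G$. A \emph{mean} is a positive linear form with value $1$ on the constant function $1$, and invariance always refers to left translations. Following Grigorchuk and de la Harpe \cite[Def.~3.8]{GH}, we call $G$ \emph{B-amenable} if $\Cb(G)$ carries a $G$-invariant mean.

Rickert proved that B-amenability passes to a closed subgroup $\Lambda$ if $\Lambda \backslash G$ is paracompact and the fibration $G \rightarrow \Lambda \backslash G$ is locally trivial (\cite[Th.~3.4]{Rickert}, see also \cite[Prop.~4.5]{GH}). For Polish groups, the local sections can be replaced by a section with values in probability measures, a device familiar from the theory of Milyutin maps \cite{RSS}. We use Michael's selection theorem \cite[Th.~3.2$''$]{Michael}: a lower semicontinuous map from a paracompact space to the nonempty closed convex subsets of a Banach space has a continuous selection.

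\begin{proposition}\label{prop:closed}
Let $\Lambda$ be a closed subgroup of a Polish group $G$. If $\Cb(G)$ carries a $\Lambda$-invariant mean, then $\Lambda$ is B-amenable.
\end{proposition}

\begin{proof}
Fix a complete compatible metric on $G$. View the set $\Prob(G)$ of Borel probability measures as a convex subset of the dual of the Banach space of bounded Lipschitz functions on $G$. The dual norm makes $\Prob(G)$ complete and induces on it the topology of weak convergence \cite[11.3.3 and 11.5.5]{Dudley}.

The space $\Lambda \backslash G$ is metrisable and the quotient map $\pi$ is open. For $y \in \Lambda \backslash G$, let $\Phi(y)$ be the nonempty closed convex set of probability measures carried by $\pi^{-1}(y)$. Finitely supported measures are dense in $\Phi(y)$. As $\pi$ is open, the atoms of such a measure can be moved by an arbitrarily small amount into any sufficiently close fibre. Thus $\Phi$ is lower semicontinuous and has a continuous selection $y \mapsto \mu_y$.

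For $f \in \Cb(\Lambda)$ and $x \in G$, put
\[
 Tf(x) = \int_{\Lambda x} f(x z^{-1}) \, d\mu_{\pi(x)}(z).
\]
If $x_j \rightarrow x$, then $\delta_{x_j} \otimes \mu_{\pi(x_j)}$ converges weakly to $\delta_x \otimes \mu_{\pi(x)}$. Since $f$ extends to a bounded continuous function on $G$, this shows that $Tf$ is continuous. The linear map $T\colon \Cb(\Lambda) \rightarrow \Cb(G)$ is positive and preserves constants. It commutes with left translations by $\Lambda$, because $\pi(\lambda x) = \pi(x)$ for $\lambda \in \Lambda$. Composing the given mean with $T$ yields an invariant mean on $\Cb(\Lambda)$.
\end{proof}

Let $F_k$ be the free group on $s_1, \dots, s_k$. For $w \in F_k$ and a $k$-tuple $a$ in some group, $w(a)$ denotes the result of substituting $a_i$ for $s_i$ in $w$. We call a $k$-tuple $a$ in a topological group \emph{discretely free} if some identity neighbourhood contains no $w(a)$ with $w \neq 1$. Equivalently, $a$ freely generates a discrete subgroup.

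\begin{corollary}\label{cor:paradox}
Let $G$ be a Polish group with a nonempty open set of discretely free pairs, and let $\Gamma$ be any dense subgroup of $G$. Then no mean on $\Cb(G)$ is $\Gamma$-invariant. Moreover, there are $a, b \in \Gamma$ and Borel sets $A_1, \dots, A_4$ such that
\begin{equation}\label{eq:paradox}
 G = A_1 \sqcup A_2 \sqcup A_3 \sqcup A_4 = A_1 \sqcup a A_2 = A_3 \sqcup b A_4.
\end{equation}
In particular, $G$ is not M--M amenable.
\end{corollary}

\begin{proof}
By density, $\Gamma$ contains a discretely free pair $(a, b)$. The subgroup $\Lambda$ that it generates is discrete, hence closed, and there is no invariant mean on $\Cb(\Lambda) = \ell^\infty(F_2)$. The first assertion thus follows from Proposition~\ref{prop:closed}.

The group $\Lambda$ itself has a decomposition of the form \eqref{eq:paradox}, say with pieces $B_1, \dots, B_4$ \cite[Ch.~4]{Wagon}. There is a Borel set $S \subseteq G$ meeting each coset $\Lambda x$ exactly once \cite[12.17]{Kechris}, and the sets $A_i = B_i S$ are as required.
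\end{proof}

\section{The groups}

Until Section~\ref{sec:extreme}, we fix an integer $k \geq 1$ and write $F = F_k$. The length of a reduced word $w \in F$ is denoted by $\abs{w}$. The \emph{parity} is the morphism
\[
 \eps\colon F \longrightarrow (\Int / 2\Int)^k
\]
that sends $s_1, \dots, s_k$ to the standard basis. The other groups below will also come with a morphism $\eps$ to $(\Int / 2\Int)^k$. In any of them, we call a $k$-tuple \emph{independent} if its image under $\eps$ is a basis.

After two lemmas on free groups (Section~\ref{sec:finite}), we define a Polish group $G_k$ in Section~\ref{sec:def}. We check its amenability in Section~\ref{sec:amen} and show in Section~\ref{sec:free} that all its independent tuples are discretely free.

\subsection{Finite models of the free group}\label{sec:finite}

The first lemma says that a short independent tuple cannot turn a very long word into a short one.

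\begin{lemma}\label{lem:proper}
For every $R \geq 1$, there is an integer $L \geq 1$ with the following property. If $u \in F^k$ is independent and $\abs{u_i} \leq R$ for all $i$, then $\abs{w(u)} \geq R^2$ for every $w \in F$ with $\abs{w} \geq L$.
\end{lemma}

\begin{proof}
Let $u$ be independent. The subgroup generated by $u$ is free by the Nielsen--Schreier theorem. It has $k$ generators and maps onto $(\Int / 2\Int)^k$, so its rank is $k$. As $F$ is Hopfian, the morphism $w \mapsto w(u)$ is injective. Hence only finitely many $w$ satisfy $\abs{w(u)} < R^2$. There are finitely many tuples $u$ to consider, and we take $L$ larger than the lengths of all the corresponding $w$.
\end{proof}

Next, we need finite groups that imitate $F$ up to a prescribed scale. We use the Magnus embedding \cite{Magnus} with coefficients modulo $2$. The resulting length is the wall metric of Arzhantseva, Guentner and \v{S}pakula \cite{AGS}, and Lemma~\ref{lem:model} is a form of their comparison between that metric and the word metric.

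Let $g \geq 1$. Since $F$ is residually finite, it has a finite quotient $w \mapsto \overline{w} \in Q$ whose kernel contains no nontrivial word of length at most $g$. The Cayley graph of $Q$ has edge set $E = Q \times \{1, \dots, k\}$, where the edge $(q, i)$ carries the label $i$ and joins $q$ to $q\overline{s_i}$. This graph has no cycle of length at most $g$, and $Q$ acts on it from the left, preserving the labels.

A word $w$ spells a path from $1$ to $\overline{w}$. Let $c(w) \subseteq E$ be the set of edges that this path crosses an odd number of times, in either direction. Then $c(vw) = c(v) \sd \overline{v} c(w)$. In other words, if the power set $2^E$ is made into a group by the symmetric difference $\sd$, the map
\[
 p\colon F \longrightarrow 2^E \rtimes Q, \qquad p(w) = (c(w), \overline{w})
\]
is a morphism. We call its image $P$ a \emph{model of scale $g$}.

For $x = (c, q) \in P$, let $\abs{x}$ be the cardinality of $c$. Let $\eps(x) \in (\Int / 2\Int)^k$ be the vector whose $i$-th coordinate counts, modulo $2$, the edges of $c$ with label $i$. We have $\eps(p(w)) = \eps(w)$, so $\eps$ is a morphism on $P$. For $x = (c, q)$ and $y = (c', q')$, we also have
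\begin{equation}\label{eq:wall}
 \abs{x^{-1} y} = \#(c \sd c').
\end{equation}
In particular, $\abs{x^{-1}} = \abs{x}$ and $\abs{xy} \leq \abs{x} + \abs{y}$.

\begin{lemma}\label{lem:model}
Let $P$ be a model of scale $g$.
\begin{enumerate}
 \item If $w \in F$ and $\abs{w} \leq g$, then $\abs{p(w)} = \abs{w}$.
 \item If $x \in P$ and $\abs{x} \leq g$, then $x = p(u)$ for some $u \in F$ with $\abs{u} = \abs{x}$. In particular, $\abs{x} = 0$ only for $x = 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) No nonempty subword of $w$ is trivial in $Q$. The path spelled by $w$ therefore visits no vertex twice, and its $\abs{w}$ edges are distinct.

(2) Write $x = (c(w), \overline{w})$. The set $c(w)$ has at most $g$ edges, so it spans a forest. The vertices of odd degree in this forest are $1$ and $\overline{w}$ if $\overline{w} \neq 1$, and there are none otherwise. A finite tree with at least one edge has at least two leaves, and it is a path if it has exactly two. Hence $c(w)$ is the edge set of a simple path from $1$ to $\overline{w}$, which is empty if $\overline{w} = 1$. Take for $u$ the word that spells this path.
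\end{proof}

\subsection{A fibre product}\label{sec:def}

Choose integers $1 \leq L_0 < L_1 < \cdots$ such that $L_n$ satisfies Lemma~\ref{lem:proper} for $R = 2^n$. For each $n \geq 0$, let $p_n\colon F \rightarrow P_n$ be a model of scale
\[
 g_n = 2^n L_{n + 1}.
\]
For $x = (x_n) \in \prod_{n \geq 0} P_n$, put $\norm{x} = \sum_{n \geq 0} 2^{-n} \abs{x_n}$. We define
\[
 G_k = \Big\{ x \in \prod_{n \geq 0} P_n \ \Big|\ \norm{x} < \infty \text{ and } \eps(x_n) \text{ does not depend on } n \Big\}.
\]
This is a subgroup of the product. We endow it with the left-invariant metric $\norm{x^{-1} y}$ and write $\eps(x)$ for the common parity of the coordinates of $x$. Note that
\begin{equation}\label{eq:small}
 \norm{x} < 2^{-m} \quad \text{implies} \quad x_0 = \dots = x_m = 1.
\end{equation}

\begin{proposition}\label{prop:polish}
The group $G_k$ is Polish. The morphism $\eps\colon G_k \rightarrow (\Int / 2\Int)^k$ is continuous and surjective, and its kernel contains a dense locally finite subgroup which is normal in $G_k$.
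\end{proposition}

\begin{proof}
The function $\norm{\cdot}$ is symmetric and subadditive. To see that it defines a group topology, it thus suffices to show that conjugation by any $y \in G_k$ is continuous at the identity. Given $\eta > 0$, choose $m$ such that $\sum_{n > m} 2^{-n} \abs{y_n} < \eta$. If $\norm{x} < \min(\eta, 2^{-m})$, then \eqref{eq:small} gives
\[
 \norm{y x y^{-1}} \leq \sum_{n > m} 2^{-n} \big( \abs{x_n} + 2 \abs{y_n} \big) < 3 \eta.
\]

By \eqref{eq:small} again, a Cauchy sequence $(x^{(j)})$ is eventually constant in each coordinate. The coordinates of its coordinatewise limit $x$ all have the same parity. Fatou's lemma gives
\[
 \norm{(x^{(j)})^{-1} x} \leq \liminf_{l \to \infty} \norm{(x^{(j)})^{-1} x^{(l)}},
\]
and the right-hand side tends to $0$ as $j \to \infty$. Hence $x \in G_k$ and $x^{(j)} \rightarrow x$, so the metric is complete.

The kernel of $\eps$ contains the open unit ball, so $\eps$ is continuous. The elements $\sigma_i = (p_n(s_i))_{n \geq 0}$ belong to $G_k$, as $\norm{\sigma_i} = 2$, and their parities form the standard basis. Thus $\eps$ is surjective.

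Lastly, let $D = \bigoplus_n \ker(\eps|_{P_n})$ be the group of finitely supported elements of $G_k$. It is countable, locally finite and normal. If $\eps(x) = 0$, the truncations $(x_0, \dots, x_m, 1, 1, \dots)$ belong to $D$ and converge to $x$. So $D$ is dense in $\ker \eps$. As this kernel has finite index, $G_k$ is separable.
\end{proof}

\begin{proposition}\label{prop:unitary}
The topological group $G_k$ is isomorphic to a closed subgroup of $\Un(\ell^2)$.
\end{proposition}

\begin{proof}
Let $E_n$ be the edge set used to define $P_n$. Give each point of $E_n$ the mass $2^{-n}$, and let $\mathcal{E}$ be the disjoint union of the $E_n$. If $x \in G_k$ has coordinates $x_n = (c_n, q_n)$, let $\beta(x) \in L^2(\mathcal{E})$ be the indicator function of $\bigcup_n c_n$. By \eqref{eq:wall},
\[
 \norm{x^{-1} y} = \norm{\beta(x) - \beta(y)}_2^2 .
\]
Gaussian kernels on a Hilbert space are positive definite, so the continuous function $x \mapsto e^{-\norm{x}}$ is positive definite on $G_k$. The GNS construction provides a strongly continuous unitary representation $\rho$ on a separable Hilbert space, with a unit vector $\xi$ such that
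\[
 \norm{\rho(x) \xi - \xi}^2 = 2 - 2 e^{-\norm{x}}
\]
(see \cite[App.~C]{BHV} for both facts). This identity shows that $\rho$ is a topological embedding. Its image is closed, like any Polish subgroup of a Polish group.
\end{proof}

\subsection{Amenability}\label{sec:amen}

\begin{proposition}\label{prop:amen}
The group $G_k$ is amenable.
\end{proposition}

\begin{proof}
Consider a continuous affine action of $G_k$ on a nonempty compact convex set. Each finite subgroup of $D$ has a fixed point, obtained by averaging an orbit. These subgroups form a directed family with union $D$, so $D$ has a fixed point by compactness. By density, this point is fixed by $\ker \eps$. Its orbit under $G_k$ is therefore finite, and the barycentre of that orbit is fixed by $G_k$.
\end{proof}

\subsection{Free subgroups}\label{sec:free}

An element of nonzero parity cannot be truncated. Its coordinates must be short from some point on, but none of them can be trivial. For independent tuples, this has the following consequence.

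\begin{proposition}\label{prop:free}
If $a = (a_1, \dots, a_k)$ is an independent tuple in $G_k$, then $\norm{w(a)} \rightarrow \infty$ as $\abs{w} \rightarrow \infty$. In particular, $a$ is discretely free.
\end{proposition}

\begin{proof}
Write $a_i = (a_{i, n})_{n \geq 0}$. The series $\norm{a_i}$ converge, so there is $m$ such that $\abs{a_{i, n}} \leq 2^n$ for all $i$ and all $n \geq m$.

Let $w \in F$ with $\abs{w} \geq L_m$, and let $n \geq m$ be the integer such that
\[
 L_n \leq \abs{w} < L_{n + 1}.
\]
Since $2^n \leq g_n$, Lemma~\ref{lem:model}(2) provides words $u_i \in F$ with $p_n(u_i) = a_{i, n}$ and $\abs{u_i} \leq 2^n$. We have $\eps(u_i) = \eps(a_{i, n}) = \eps(a_i)$, so the tuple $u$ is independent. By the choice of $L_n$,
\[
 4^n \leq \abs{w(u)} \leq 2^n \abs{w} \leq g_n.
\]
The $n$-th coordinate of $w(a)$ is $p_n(w(u))$, whose length is $\abs{w(u)}$ by Lemma~\ref{lem:model}(1). Consequently,
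\[
 \norm{w(a)} \geq 2^{-n} \abs{w(u)} \geq 2^n.
\]
As $n$ tends to infinity with $\abs{w}$, this proves the first assertion.

In particular, only finitely many $w$ satisfy $\norm{w(a)} \leq 1$. The kernel of $w \mapsto w(a)$ is thus a finite subgroup of $F$, hence trivial, and $\inf_{w \neq 1} \norm{w(a)} > 0$.
\end{proof}

The case $k = 2$ already answers the question raised in the introduction.

\begin{theorem}\label{th:virt}
The Polish group $G_2$ is amenable, and it has an open normal subgroup of index four containing a dense locally finite subgroup. Nevertheless, no mean on $\Cb(G_2)$ is invariant under a dense subgroup. In particular, $G_2$ is not M--M amenable.
\end{theorem}

\begin{proof}
The first sentence restates Propositions~\ref{prop:polish} and~\ref{prop:amen}. The set $\eps^{-1}(1, 0) \times \eps^{-1}(0, 1)$ is nonempty and open, and it consists of discretely free pairs by Proposition~\ref{prop:free}. Corollary~\ref{cor:paradox} applies.
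\end{proof}

\subsection{Extreme amenability}\label{sec:extreme}

Let $G$ be a Polish group and $d \leq 1$ a compatible metric on $G$. We write $L^0(G)$ for the group of measurable maps from $[0, 1]$ to $G$, modulo equality almost everywhere for the Lebesgue measure $\lambda$. It is a Polish group for the topology of convergence in measure, which is given by the metric $\int_0^1 d(f(t), f'(t)) \, dt$. Pestov and Schneider proved that \emph{$L^0(G)$ is extremely amenable whenever $G$ is amenable} \cite{PS17}.

\begin{theorem}\label{th:main}
The group $H = L^0 \big( \prod_{k \geq 1} G_k \big)$ has the following properties.
\begin{enumerate}
 \item It is extremely amenable and isomorphic to a closed subgroup of $\Un(\ell^2)$.
 \item For every $k \geq 1$, the set of discretely free $k$-tuples contains a dense open subset of $H^k$.
 \item No dense subgroup of $H$ preserves a mean on $\Cb(H)$, and every dense subgroup admits a Borel paradoxical decomposition of $H$ as in \eqref{eq:paradox}.
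\end{enumerate}
\end{theorem}

\begin{proof}
Put $G = \prod_{k \geq 1} G_k$ and fix a compatible metric $d \leq 1$ on $G$.

(1) Amenability is preserved by extensions and passes from a dense directed union of subgroups to the whole group \cite[\S~4]{Rickert}. The union of the finite subproducts is dense in $G$, so $G$ is amenable by Proposition~\ref{prop:amen}. Hence $H$ is extremely amenable.

The direct sum of the representations of Proposition~\ref{prop:unitary} embeds $G$ in the unitary group of a separable Hilbert space $V$. Let $H$ act pointwise on $L^2([0, 1], V)$. This representation is strongly continuous by dominated convergence. Conversely, suppose that a sequence $(f_j)$ in $H$ converges strongly to the identity. Apply it to the constant functions with values in a countable dense subset of $V$. A diagonal argument shows that every subsequence has a further subsequence along which $f_j(t) \rightarrow 1$ in $G$ for almost every $t$. Thus $f_j \rightarrow 1$ in measure. The representation is therefore a topological embedding, and its image is closed since $H$ is Polish.

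(2) Let $O_k \subseteq G^k$ be the nonempty open set of tuples whose projection to $G_k$ is independent. This projection is a continuous morphism, so Proposition~\ref{prop:free} shows that every tuple in $O_k$ is discretely free. Put
\[
 U_k = \big\{ a \in H^k \ \big|\ \lambda \{ t \mid a(t) \in O_k \} > 0 \big\}.
\]
Any tuple can be brought into $U_k$ by modifying it on an arbitrarily short interval, so $U_k$ is dense. The complement of $U_k$ consists of the maps that take almost all their values in the closed set $G^k \setminus O_k$. It is closed, because convergence in measure implies convergence almost everywhere along a subsequence. So $U_k$ is open.

Let $a \in U_k$. The function
\[
 \delta(t) = \inf_{w \in F_k \setminus \{1\}} d\big(1, w(a(t))\big)
\]
is measurable, being a countable infimum, and it is positive whenever $a(t) \in O_k$. For every $w \neq 1$, the distance from $w(a)$ to the identity of $H$ is thus at least $\int_0^1 \delta(t) \, dt > 0$. Hence $a$ is discretely free.

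(3) This follows from (2) for $k = 2$ and Corollary~\ref{cor:paradox}.
\end{proof}

\section{Further remarks}

\begin{remark}
M--M amenability does not even pass from an open subgroup of index two to the whole group. Indeed, the subgroup $D \langle \sigma_1 \rangle$ of $G_2$ is an extension of a cyclic group by a locally finite normal subgroup, so it is amenable as an abstract group. Its closure $\eps^{-1}(\Int / 2\Int \times \{0\})$ is therefore M--M amenable, and it has index two in $G_2$.
\end{remark}

\begin{remark}
Suppose that a topological group contains a dense directed union of subgroups, each of which is the image of an amenable locally compact group under a continuous morphism. Pushing the invariant means forward and taking a cluster point, we get a mean on the bounded continuous functions which is invariant under this union. Hence neither $G_2$ nor $H$ can be approximated in this way by amenable locally compact groups.
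\end{remark}

\begin{remark}
Schneider and Thom \cite{ST} showed that the left translation action of an amenable topological group can be uniformly approximated by amenable actions on the underlying set. By Theorem~\ref{th:main}, the approximating permutations cannot in general be taken to be translations. The failure is quantitative. If \eqref{eq:paradox} holds and $\mu$ is a finitely additive probability measure on the Borel sets, then
\[
 \big( \mu(a A_2) - \mu(A_2) \big) + \big( \mu(b A_4) - \mu(A_4) \big) = 1.
\]
So for every pair $(a, b)$ in the dense open set $U_2$ and every such $\mu$ on $H$, either $a$ or $b$ changes the measure of some Borel set by at least $1/2$.
\end{remark}

\begin{remark}
We do not know whether an amenable Polish group is M--M amenable when it admits a compatible bi-invariant metric, or when it is a closed subgroup of $\Sym(\Nat)$.
\end{remark}

\appendix

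\section{B-amenability and extensions}

By Proposition~\ref{prop:closed}, B-amenability of Polish groups is inherited by closed subgroups, which is not true of amenability. For extensions, the roles are exchanged. It is stated in \cite[Prop.~4.3(3)]{GH}, with a reference to \cite[Th.~2.6]{Rickert}, that a topological group is B-amenable as soon as a closed normal subgroup and the corresponding quotient are. Abelian groups and compact groups are B-amenable \cite[3.11 and 3.13]{GH}, so the following example shows that this statement does not hold in such generality.

\begin{theorem}
There is a continuous orthogonal representation of a metrisable profinite group $K$ on a separable real Hilbert space $V$ such that the Polish group $V \rtimes K$ is not B-amenable.
\end{theorem}

\begin{proof}
For $n \geq 0$, let $Q_n$ be a finite quotient of $F_2$ whose kernel contains no nontrivial word of length at most $2^{n + 1}$, and let $E_n$ be the edge set of its Cayley graph. Put $K = \prod_n Q_n$, and write $\overline{w}$ for the image in $K$ of $w \in F_2$. Let $V$ be the Hilbert space of real functions $v$ on the disjoint union of the $E_n$ such that
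\[
 \norm{v}^2 = \sum_{n \geq 0} 2^{-n} \sum_{e \in E_n} v(e)^2 < \infty.
\]
The group $K$ acts orthogonally on $V$ by permuting the edges. This action is continuous, since the finitely supported vectors are dense and have open stabilisers.

For $w \in F_2$ and $e \in E_n$, let $z(w)(e)$ be the number of times, counted with signs, that the path spelled by $w$ from $1$ crosses $e$. Then $\norm{z(s_i)}^2 = 2$ and $z(w w') = z(w) + \overline{w} z(w')$. Hence $w \mapsto (z(w), \overline{w})$ is a morphism from $F_2$ to $V \rtimes K$.

Given $w \neq 1$, choose $n \geq 0$ such that $2^n \leq \abs{w} < 2^{n + 1}$. The path spelled by $w$ in the Cayley graph of $Q_n$ crosses $\abs{w}$ distinct edges, once each. Therefore $\norm{z(w)}^2 \geq 2^{-n} \abs{w} \geq 1$. It follows that the images of $s_1$ and $s_2$ form a discretely free pair, and $V \rtimes K$ is not B-amenable by Proposition~\ref{prop:closed}.
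\end{proof}

\end{document}
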